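# An elementary proof of finite nuclear dimension for virtually polycyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eckhardt and Wu proved that twisted group C\*-algebras of virtually polycyclic groups have finite nuclear dimension. We give a short direct proof, with a bound depending only on the Hirsch length. It uses neither long thin covers nor the regularity theory of simple C\*-algebras.

## 1. Introduction

Let $\sigma$ be a circle-valued 2-cocycle on a discrete group $G$. The algebra $C^*(G,\sigma)$ is the universal C\*-algebra generated by unitaries $u_g$ with $u_gu_{g'}=\sigma(g,g')u_{gg'}$.

**Theorem.** *If $G$ is virtually polycyclic of Hirsch length $h$, then for every $\sigma$,*
$$\dim_{\rm nuc}C^*(G,\sigma)<12^{3h^3}.$$

**Previous results.** Finite nuclear dimension of $C^*(G)$ was proved for finitely generated nilpotent groups by Eckhardt and McKenney [EM], and for finitely generated virtually nilpotent groups by Eckhardt, Gillaspy and McKenney [EGM]. Hirshberg and Wu [HW1] treated $\mathbb Z^d\rtimes\mathbb Z$. The exact value is known for finitely generated virtually abelian groups with trivial or rational cocycle [CLMW, GKM].

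The general result is due to Eckhardt and Wu [EW, Theorem A]. They prove finiteness for all $\sigma$, and a bound depending only on $h$ when $\sigma$ is trivial. To my knowledge theirs is the only previous proof. It rests on:

- the theory of long thin covers, developed in a paper of over a hundred pages [HW2];
- the structure of primitive quotients of nilpotent group C\*-algebras [EGM];
- the Matui–Sato theorem on strongly outer actions [MS];
- the equivalence of $\mathcal Z$-stability and finite nuclear dimension for simple nuclear monotracial algebras [W2, BBSTWW].

**What is new.** The contribution is a proof of the whole of [EW, Theorem A] that uses none of these results. It treats all cocycles at once, so the bound in terms of $h$ holds in the twisted case too. The constant is not optimised: for trivial $\sigma$ it is larger than the one that can be extracted from [EW].

The new idea is visible in the irrational rotation algebra, where $UV=e^{2\pi i\alpha}VU$. By Weyl's theorem we can choose $n$ with $n^2\alpha\approx0$ and $n\alpha\approx1/L$ modulo $1$. Then $U^n$ and $V^n$ almost commute. They behave like coordinates on an ordinary torus, on which $U$ and $V$ act by small translations.

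In general this produces a commutative torus in the sequence algebra, with an affine action of all of $G$. Explicit functions on this torus then reduce the problem to groups of smaller Hirsch length.

**Borrowed ideas.** Induction on Hirsch length over the dual of an abelian normal subgroup comes from [EW]. Splitting off short orbits comes from [HW1]. Lemma 1 is Carrión's argument [C], and Lemma 4 is a variant of the usual tower argument (compare [GWY, HW2]). Lemma 7 is a greedy marker construction in the spirit of [Sz, KR]. All of these are proved below in the form needed.

**Standard facts.** Besides basic C\*-algebra theory we use the following.

- **(F1)** Nuclear dimension does not increase on passing to quotients, hereditary subalgebras or matrix algebras. For a finite direct sum it is the maximum over the summands [WZ, §2].
- **(F2)** A completely positive contractive (c.p.c.) order zero map from a finite-dimensional C\*-algebra into a quotient lifts to a c.p.c. order zero map [W1, Proposition 1.2.4]. In particular, finite families of orthogonal positive contractions lift.
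- **(F3)** The quotient of a compact metric space of dimension $d$ by a finite group has dimension $d$ [P, Proposition 9.2.16]. Every open cover of such a space has a finite open refinement consisting of $d+1$ disjoint families [KW, §1].
- **(F4)** For virtually polycyclic groups, Hirsch length is additive in extensions and drops on passing to a subgroup of infinite index. An infinite such group has a nontrivial free abelian normal subgroup. A virtually solvable subgroup of $GL_d(\mathbb C)$ has a triangularisable normal subgroup of finite index [Se, Chapters 1–2].
- **(F5)** If $z$ generates a dense subgroup of a torus $\Theta$ and $\ell\ge1$ is an integer, then $\{(nz,\ell n^2z):n\geq1\}$ is dense in $\Theta^2$. This is a case of Weyl's equidistribution theorem [We].

## 2. Coloured maps and towers

Write $\dim^{+1}=\dim_{\rm nuc}+1$. For a C\*-algebra $E$, let $E_\infty=\ell^\infty(E)/c_0(E)$, which contains $E$ as the constant sequences.

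Call a map $D\to E$ *$k$-coloured* if it equals $\sum_{i=1}^k\varphi_i\psi_i$, where $\psi_i:D\to F_i$ is c.p.c., $F_i$ is finite-dimensional, and $\varphi_i:F_i\to E$ is c.p.c. of order zero. Thus $\dim^{+1}D\le k$ means that $\mathrm{id}_D$ is a point-norm limit of $k$-coloured maps. Numbers of colours add under sums. By (F2), a $k$-coloured map into a quotient has a $k$-coloured lift.

Let a group $H$ act on a compact space $Y$, and let $u$ be a projective unitary representation of $H$ in $E$. A unital \*-homomorphism $\iota:C(Y)\to E$ is *covariant* if $u_g^*\iota(f)u_g=\iota(f\circ g)$ for all $f$ and $g$.

**Lemma 1.** *Suppose $Y$ is compact metric of dimension at most $d$, the group $H$ acts through a finite quotient, and $\iota$ is covariant. Let $D=C^*(\iota(C(Y)),u(H))$. For $y\in Y$, let $D^y$ be the quotient of $C^*(\iota(C(Y)),u(H_y))$ by the relations $\iota(f)=f(y)1$. If $\dim^{+1}D^y\le k$ for all $y$, then $\dim^{+1}D\le(d+1)k$.*

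Note that $D^y$ is generated by a projective representation of the stabiliser $H_y$.

*Proof.* The image of $C(Y/H)$ is central in $D$. In the fibre $D_O$ over an orbit $O=Hy$, the points of $O$ give unitarily equivalent orthogonal projections with sum $1$. So $D_O$ is a matrix algebra over $pD_Op$, where $p$ corresponds to $y$. Since $pu_gp=0$ for $g\notin H_y$, this corner is a quotient of $D^y$. Hence $\dim^{+1}D_O\le k$.

Fix a finite set $\mathcal F\subset D$ and $\varepsilon>0$. Lifting gives a $k$-coloured map $\theta_O:D\to D$ such that $\theta_O(b)-b$ has norm less than $\varepsilon$ in $D_O$ for $b\in\mathcal F$. By upper semicontinuity of the fibre norms, the same holds over a neighbourhood of $O$.

Refine these neighbourhoods as in (F3), and take a subordinate partition of unity $(f_i)$. Then $\sum_i\iota(f_i)\theta_{O_i}$ is $(d+1)k$-coloured. On $\mathcal F$ it is within $\varepsilon$ of the identity in every fibre, hence in norm. ∎

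**Lemma 2.** *Let $J$ be an ideal of $E$. Let $z_N\in E$ be positive contractions with $[z_N,x]\to0$ for $x\in E$ and $z_Nx\to0$ for $x\in J$. For every $k$-coloured $\theta:D\to E/J$ there are $k$-coloured maps $\theta_N:D\to E$ such that*
$$\limsup_N\|\theta_N(b)-xz_N\|\le\|\theta(b)-(x+J)\|\qquad(b\in D,\ x\in E).$$

*Proof.* The formula $x+J\mapsto(xz_N)_N$ defines a c.p.c. order zero map $E/J\to E_\infty$. Compose it with $\theta$ and lift to $\ell^\infty(E)$. ∎

From now on $B=C^*(G,\sigma)$. Fix a finite set $S\subset G$.

**Definition.** An *$(m,\varepsilon)$-tower* on a compact $G$-space $Y$ is a family of continuous functions $\mu_t:Y\to[0,1]$, all but finitely many zero, such that:

1. the index $t$ runs over a $G$-set $T$ with no finite orbits;
2. at each point, at most $m$ of the $\mu_t$ are nonzero;
3. $|\mu_{gt}(gy)-\mu_t(y)|\le\varepsilon$ for all $g\in S$, $t\in T$ and $y\in Y$.

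Its *envelope* is the function $\max_t\mu_t$.

**Lemma 3.** *The envelope of an $(m,\varepsilon)$-tower is the sum of the envelopes of $m$ towers of type $(1,2\varepsilon)$. These are indexed by the $j$-element subsets of $T$, for $j=1,\dots,m$.*

*Proof.* For a nonempty finite set $I\subset T$ put
$$f_I=\Big(\min_{t\in I}\mu_t-\max_{t\notin I}\mu_t\Big)_+ .$$
At a given point, list the values of the $\mu_t$ as $a_1\ge a_2\ge\cdots$. Among sets of size $j$, at most one has $f_I\ne0$, and the largest value of $f_I$ is $a_j-a_{j+1}$. These differences sum to $a_1$, because $a_{m+1}=0$.

Condition 3 holds with $2\varepsilon$. Condition 1 holds because the union of a finite orbit of sets $I$ would be a finite invariant subset of $T$. ∎

**Lemma 4.** *Let $B\to E$ be a unital \*-homomorphism, and write $u_g$ also for the images of the generators. Let $C\subset E$ be a unital C\*-subalgebra normalised by the $u_g$. Let $(f_t)$ be orthogonal positive contractions in $C$, indexed by a $G$-set $T$ and zero outside a finite set $T_0$. Suppose that $\dim^{+1}C^*(C,u(G_t))\le k$ for all $t$. Then*
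$$u_g\longmapsto\sum_t f_{gt}^{1/2}u_gf_t^{1/2}$$
*extends to a point-norm limit of $k$-coloured maps $B\to E$.*

*Proof.* Let $D\subset M_{T_0}(E)$ consist of the matrices whose $(s,t)$ entry lies in the closed span of $\{cu_g:c\in C,\ gt=s\}$. Choose a base point $t_0$ in each orbit and write $t=g_tt_0$. Conjugation by $\operatorname{diag}(u_{g_t})$ identifies $D$ with a finite direct sum of matrix algebras over the algebras $C^*(C,u(G_{t_0}))$. So $\dim^{+1}D\le k$.

Let $P$ be the permutation representation on $\ell^2(T)$. Compressing the homomorphism $u_g\mapsto u_g\otimes P_g$ to $\ell^2(T_0)$ gives a c.p.c. map $\psi:B\to D$. The map in the statement is $v\psi(\cdot)v^*$, where $v$ is the row contraction $(f_t^{1/2})_{t\in T_0}$.

Orthogonality gives $v^*v=\operatorname{diag}(f_t)\in D$. By polar decomposition, $\overline{vDv^*}$ is a C\*-algebra isomorphic to the hereditary subalgebra $\overline{|v|D|v|}$ of $D$. Our map is therefore c.p.c. with values in a subalgebra satisfying $\dim^{+1}\le k$. ∎

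If $(f_t)$ is a $(1,\varepsilon)$-tower and $\iota$ is covariant, then
$$\Big\|\sum_t\iota(f_{gt})^{1/2}u_g\,\iota(f_t)^{1/2}-u_g\,\iota(\max_tf_t)\Big\|\le\varepsilon\qquad(g\in S).\tag{1}$$
To see this, move $u_g$ to the left. At each point at most one $f_t$ is nonzero, and $|\sqrt{ab}-b|\le|a-b|$ for $a,b\ge0$.

## 3. A commutative torus

Let $G$ be virtually polycyclic of Hirsch length $h\ge1$. Choose a nontrivial free abelian normal subgroup $A$ of least rank $d\leq h$. Write $A$ additively, and write $ga$ for the conjugation action. By minimality, every nonzero $G$-invariant subgroup of $A$ has finite index in $A$.

Let $X=\widehat A=\mathbb R^d/\mathbb Z^d$. The *linear action* of $G$ on $X$, given by $\langle gx,a\rangle=\langle x,g^{-1}a\rangle$, comes from a linear action on $\mathbb R^d$. Put $C_A=C^*(u(A))\subset B$.

**Lemma 5.** *One of the following holds.*

**(a)** *There is a covariant $\iota:C(X)\to C_A$ for the linear action, whose image contains $u(2\ell A)$ for some integer $\ell\ge1$.*

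**(b)** *There is a 1-cocycle $\delta:G\to\mathbb Z^d$ with the following property. For every integer $L\ge1$, the action*
$$g*x=gx+\delta_g/L$$
*on $\mathbb R^d$ has no finite orbits, and the induced action on $X$ admits a covariant $\iota:C(X)\to(C_A)_\infty\subset B_\infty$.*

*Proof.* The relation $u_au_b=\rho(a,b)u_bu_a$ defines a $G$-invariant alternating bicharacter $\rho$ on $A$. Let $U_1,\dots,U_d$ be the unitaries corresponding to a basis of $A$, and put
$$v_a=(U_1^{a_1}\cdots U_d^{a_d})(U_d^{a_d}\cdots U_1^{a_1})\in\mathbb T u_{2a}.$$
Then $v_av_b=\rho(a,b)^2v_{a+b}$. Indeed, exchanging the two middle brackets in $v_av_b$ contributes $\rho(a,b)$. Reordering the two halves contributes the factors of $\rho(a,b)$ with $i>j$ and with $i<j$, respectively.

The maps $a\mapsto u_g^*v_au_g$ and $a\mapsto v_{g^{-1}a}$ agree up to scalars and have the same multiplier $\rho^2$. They therefore differ by a character $c_g\in X$:
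$$u_g^*v_au_g=\langle c_g,a\rangle v_{g^{-1}a}.$$
It follows that $c_{gg'}=c_g+gc_{g'}$, and that $\langle c_b,a\rangle=\rho(a,b)^2$ for $b\in A$. Thus, for every integer $n$,
$$v_{na}v_{nb}=\langle n^2c_b,a\rangle\,v_{n(a+b)},\qquad u_g^*v_{na}u_g=\langle nc_g,a\rangle\,v_{ng^{-1}a}.\tag{2}$$

Since $G$ is finitely generated, the group of 1-cocycles $G\to X$ is a closed subgroup of a torus. Let $\Theta$ be the identity component of the closure of $\mathbb Zc$, and let $\ell$ be its index in that closure. Then $\Theta$ is a torus, and $\ell c$ generates a dense subgroup of it.

*Suppose $\ell c$ is a coboundary*, say $\ell c_g=x_0-gx_0$. Then $\ell c$ vanishes on $A$. By (2), $w_a=\overline{\langle x_0,a\rangle}\,v_{\ell a}$ is a unitary representation of $A$ with $u_g^*w_au_g=w_{g^{-1}a}$. This gives (a).

*Suppose $\ell c$ is not a coboundary.* As $\Theta$ is a product of circles, one of these circles contains a non-coboundary. That circle has the form $\{s\delta:s\in\mathbb R/\mathbb Z\}$ for a cocycle $\delta:G\to\mathbb Z^d$.

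If $*$ had a finite orbit in $\mathbb R^d$, its barycentre $x_0$ would be fixed. Then $\delta_g=L(x_0-gx_0)$, and every $s\delta$ would be a coboundary. So there is no finite orbit.

By (F5) there are multiples $n_j$ of $\ell$ with $n_jc\to\delta/L$ and $n_j^2c\to0$. By (2), $w_a=(v_{n_ja})_j$ is a unitary representation of $A$ in $(C_A)_\infty$ satisfying
$$u_g^*w_au_g=\langle\delta_g/L,a\rangle\,w_{g^{-1}a}.$$
This is covariance for $*$, so (b) holds. ∎

## 4. Towers on the torus

Let $\Gamma$ be the image of $G$ in $GL(A)$, and let $X[q]=\{x\in X:qx=0\}$. Fix $\varepsilon>0$, and put
$$m=3^{h^2}4^h(h+1),\qquad \tau(s)=\min\{1,(2-s)_+\}.$$

**Lemma 6.** *The normal subgroup $\Gamma_0=\{\gamma\in\Gamma:\gamma\equiv1\bmod3\}$ is free abelian of rank at most $h$, and its index is at most $3^{h^2}$.*

*Proof.* Take a triangularisable normal subgroup $\Delta\le\Gamma$ of finite index. The group $[\Delta,\Delta]$ fixes a nonzero complex vector, and hence a nonzero element of $A$. Its fixed subgroup in $A$ is $G$-invariant, so has finite index. Thus $\Delta$ is abelian.

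The 3-adic logarithm and exponential give $\gamma=\exp(n^{-1}\log\gamma^n)$ for $\gamma\in\Gamma_0$ and $n\geq 1$. So $\Gamma_0$ is torsion-free. Taking $n=[\Gamma:\Delta]$ shows that it is abelian. Its rank is at most $h$, and its index is at most $|GL_d(\mathbb Z/3)|$. ∎

**Lemma 7.** *Let $Q\subset GL_n(\mathbb Z)$ be a finite symmetric set containing $1$. Let $\Omega\subset\mathbb R^n/\mathbb Z^n$ be the set of points fixed by no element of $Q\setminus\{1\}$. Call a set $U$ separated if $\lambda U\cap U=\emptyset$ for all $\lambda\in Q\setminus\{1\}$. Then there are separated open sets $U_0,\dots,U_n$ with $\Omega\subset\bigcup_jQU_j$.*

*Proof.* Choose real numbers $1,\alpha_0,\dots,\alpha_n$ that are linearly independent over $\mathbb Q$. The sets
$$\Sigma_j=\{x:\alpha_j\in\operatorname{span}_{\mathbb Q}(1,x_1,\dots,x_n)\}$$
are $GL_n(\mathbb Z)$-invariant. Counting dimensions shows that no point lies in all of them. It therefore suffices to find a separated open set $U_j$ with $\Omega\setminus\Sigma_j\subset QU_j$.

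Cover $\Omega$ by separated open boxes $V_1,V_2,\dots$ whose coordinate intervals have endpoints in $\alpha_j+\mathbb Q$. Their boundaries lie in $\Sigma_j$. Put
$$W_0=\emptyset,\qquad W_i=W_{i-1}\cup\big(V_i\setminus Q\overline{W_{i-1}}\big).$$
By induction, $W_i$ is open and separated, and its boundary lies in $\Sigma_j$. A point of $V_i\setminus\Sigma_j$ lies either in $W_i$ or in $Q\overline{W_{i-1}}\setminus\Sigma_j\subset QW_{i-1}$. Take $U_j=\bigcup_iW_i$. ∎

**Lemma 8.** *Suppose $\Gamma$ is infinite. There is an integer $q\ge1$ such that, for every compact $Z\subset X\setminus X[q]$, the linear action on $X$ has an $(m,\varepsilon)$-tower whose envelope is $1$ on $Z$. The group $A$ acts trivially on its index set.*

*Proof.* **The index set.** Let $A_1\le A$ be a nonzero $\Gamma_0$-invariant subgroup of least rank. Let $\Gamma_1$ be the kernel of the action of $\Gamma_0$ on $A_1$, and put $\Lambda=\Gamma_0/\Gamma_1$. Choose coset representatives $\gamma_i$ for $\Gamma/\Gamma_0$. The $G$-invariant subgroup $\sum_i\gamma_iA_1$ has finite index in $A$.

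If $\Lambda$ had finite order $s$, then for every $\gamma\in\Gamma_0$ the power $\gamma^s$ would fix each $\gamma_iA_1$ pointwise. This would force $\gamma^s=1$, whereas $\Gamma_0$ is infinite and torsion-free. So
$$T=\Gamma/\Gamma_1=\bigsqcup_i\gamma_i\Lambda$$
is an infinite transitive $G$-set on which $A$ acts trivially.

Choose a surjective homomorphism $\mathbb Z^h\to\Lambda$, and let $|\lambda|$ be the least sup norm of a preimage of $\lambda$. Put $|\gamma_i\lambda|=|\lambda|$. We have $g\gamma_i\lambda=\gamma_{i'}\lambda'\lambda$, where $\lambda'$ depends only on $g$ and $i$. We can therefore fix an integer $R\geq1$ with
$$\big||gt|-|t|\big|\le\varepsilon R\qquad(g\in S,\ t\in T).$$
Apply Lemma 7 to $Q=\{\lambda:|\lambda|\le R\}$ acting on $\widehat{A_1}$. Let $U=\bigcup_jU_j$, a union of at most $h+1$ separated sets.

**The integer $q$.** For $\lambda\ne1$, the subgroup $(\lambda-1)A_1$ is nonzero and $\Gamma_0$-invariant, so it has finite index in $A_1$. Hence so does
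$$A_2=\bigcap_{\lambda\in Q\setminus\{1\}}(\lambda-1)A_1.$$
Every character of $A_1$ outside $\Omega$ is trivial on $A_2$. Choose $q$ with $qA\subset\sum_i\gamma_iA_2$. If $qx\ne0$, then $(\gamma_i^{-1}x)|_{A_1}\in\Omega\subset QU$ for some $i$.

**The functions.** For $t=\gamma\Gamma_1$, put $\pi_t(x)=(\gamma^{-1}x)|_{A_1}$. This is well defined, and $\pi_{gt}(gx)=\pi_t(x)$. We have just shown that the sets $\pi_t^{-1}(U)$ with $|t|\le R$ cover $Z$. By compactness there is a continuous $\beta:\widehat{A_1}\to[0,1]$, vanishing off $U$, such that $\max_{|t|\le R}\beta\circ\pi_t=1$ on $Z$. Define
$$\mu_t=\tau(|t|/R)\;\beta\circ\pi_t .$$
Condition 3 holds, and the envelope is $1$ on $Z$.

For condition 2, cover $[-2R,2R]^h$ by $4^h$ cubes of side $R$. Fix $x$, $i$ and $j$. Since $U_j$ is separated, each cube represents at most one $\lambda$ with $\pi_{\gamma_i\lambda}(x)\in U_j$. So at most $3^{h^2}(h+1)4^h=m$ of the values $\mu_t(x)$ are nonzero. ∎

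If $\Gamma$ is infinite, fix $q$ as in Lemma 8. If $\Gamma$ is finite, put $q=1$. For $x\in\mathbb R^d$ and $N\geq1$, define
$$\eta_N(x)=\tau\big(3+N^{-1}\log\|x\|\big),\qquad e_N(x)=\max_{p\in q^{-1}\mathbb Z^d}\eta_N(x-p),$$
with $\eta_N(0)=1$.

The function $\eta_N$ equals $1$ near $0$ and vanishes for $\|x\|\ge\exp(-N)$. For each $g$, the difference $\log\|gx\|-\log\|x\|$ is bounded, so $\|\eta_N\circ g-\eta_N\|_\infty\to0$. Consequently $e_N\in C(X)$ equals $1$ near $X[q]$, its support shrinks to $X[q]$, and $\|e_N\circ g-e_N\|_\infty\to0$.

Given $L$, put
$$Y=\begin{cases}X&\text{if $\Gamma$ is finite},\\ X[qL]&\text{if $\Gamma$ is infinite}.\end{cases}$$
The subgroup $Y$ is invariant under the linear action and, in case (b), under $*$. These actions on $Y$ factor through finite groups.

**Lemma 9.** *In case (b), for all sufficiently large $L$, the $G$-space $(Y,*)$ has an $(m^2,2\varepsilon)$-tower with envelope $1$.*

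*Proof.* Let $T=(qL)^{-1}\mathbb Z^d$ with the action $*$, which has no finite orbits. We use functions of the form
$$\nu_t(y)=\eta(t)\,\kappa(y-t)\qquad(t\in T,\ y\in Y).$$
Here $\kappa:Y\to[0,1]$ is continuous and invariant under the linear action. The function $\eta:\mathbb R^d\to[0,1]$ is continuous, compactly supported and independent of $L$, with $\|\eta\circ g-\eta\|_\infty\le\varepsilon$ for $g\in S$.

Since $g*y-g*t=g(y-t)$ and $\eta$ is uniformly continuous, condition 3 holds with $2\varepsilon$ once $L$ is large.

*Suppose $\Gamma$ is finite*, so that $|\Gamma|\le3^{h^2}$ by Lemma 6. Take a bump function equal to $1$ on $[0,1]^d$ and vanishing off $(-1,2)^d$. Let $\eta$ be the maximum of its $\Gamma$-translates. Then $\eta$ is nonzero at no more than $3^d|\Gamma|\le m$ points of any coset of $\mathbb Z^d$. Put
$$\kappa(x)=\max_{z\in\mathbb Z^d}\eta(L(x-z)).$$
For fixed $y$, the condition $\kappa(y-t)\ne0$ confines $t$ to at most $m$ cosets of $\mathbb Z^d$. So at most $m^2$ of the $\nu_t(y)$ are nonzero. For $y\in[0,1)^d$, the index $t=\lfloor Ly\rfloor/L$ gives $\nu_t(y)=1$.

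*Suppose $\Gamma$ is infinite.* Take $\eta=\eta_N$, with $N$ large enough for the required invariance and for $\exp(-N)<1/(2q)$. Let $\kappa$ be the indicator function of $X[q]$ in the finite set $Y$. Then $\nu$ is a $(1,2\varepsilon)$-tower with envelope $e_N|_Y$.

Lemma 8 gives a tower $\mu$ for the linear action whose envelope is $1$ on $\operatorname{supp}(1-e_N)$. It does not depend on $L$. By uniform continuity, it is an $(m,2\varepsilon)$-tower for $*$ when $L$ is large. The disjoint union of the families $\nu$ and $\mu|_Y$ is the required tower. ∎

## 5. Proof of the theorem

We induct on $h$. If $h=0$, then $B$ is finite-dimensional.

Let $h\ge1$ and $K=12^{3(h-1)^3}$. By the induction hypothesis and (F1):

> **(IH)** Any C\*-algebra generated by a projective unitary representation of a virtually polycyclic group of Hirsch length less than $h$ has $\dim^{+1}\le K$.

Fix a finite set $S\subset G$ and $\varepsilon>0$, and choose $q$ as in Section 4. In case (a) of Lemma 5, put $L=1$ and let $*$ be the linear action. In case (b), choose $L$ as in Lemma 9. In both cases we have a covariant $\iota:C(X)\to(C_A)_\infty$ for $*$, and
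$$L(g*x)=g(Lx)\qquad(x\in X).\tag{3}$$

Let $E=C^*(B,\iota(C(X)))\subset B_\infty$, and let $J$ be its ideal generated by $\iota(C_0(X\setminus Y))$. Then $E/J$ is generated by the $u_g$ and a covariant image of $C(Y)$. Put $k=m^2(h+1)K$.

**Step 1: approximation on $Y$.** We claim that there is a $k$-coloured map $\theta:B\to E/J$ with
$$\|\theta(u_g)-(u_g+J)\|<5m^2\varepsilon\qquad(g\in S).$$

In case (a), apply Lemma 1 to $D=E/J$. The unitaries $u(2\ell A)$ become scalars in $D^y$. Thus $D^y$ is generated by a projective representation of $G_y/2\ell A$, which has Hirsch length less than $h$. So $\dim^{+1}(E/J)\le(h+1)K$, and the claim follows.

In case (b), Lemmas 9 and 3 give $m^2$ towers of type $(1,4\varepsilon)$ on $Y$ whose envelopes sum to $1$. The stabiliser $G_t$ of any index has infinite index in $G$. By Lemma 1 and (IH), the subalgebra of $E/J$ generated by $C(Y)$ and $u(G_t)$ has $\dim^{+1}\le(h+1)K$. Apply Lemma 4 and (1) to each tower and add. This proves the claim.

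**Step 2: approximation near $Y$.** If $\Gamma$ is finite, then $J=0$. In that case put $e=1$ and $\theta'=\theta$.

If $\Gamma$ is infinite, let $z_N=\iota(e_N(L\,\cdot))$. By (3), this sequence is asymptotically central in $E$. The supports of the functions $e_N(L\,\cdot)$ shrink to $Y$, so $z_Nx\to0$ for $x\in J$. Apply Lemma 2 to $\theta$. Fix a large $N$, for which also $\|e_N\circ g-e_N\|_\infty\le\varepsilon$ for $g\in S$, and put $e=e_N(L\,\cdot)$ and $\theta'=\theta_N$.

In either case $\theta':B\to E\subset B_\infty$ is $k$-coloured, and
$$\|\theta'(u_g)-u_g\,\iota(e)\|<5m^2\varepsilon\qquad(g\in S).\tag{4}$$
By (F2), $\theta'$ is induced by a sequence of $k$-coloured maps $B\to B$.

**Step 3: approximation away from $Y$.** We construct a map $\theta'':B\to B_\infty$, induced by a sequence of $mK$-coloured maps $B\to B$, with
$$\|\theta''(u_g)-u_g\,\iota(1-e)\|\le4m\varepsilon\qquad(g\in S).\tag{5}$$
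If $\Gamma$ is finite, take $\theta''=0$.

Otherwise, let $\mu$ be the tower of Lemma 8 for $Z=\operatorname{supp}(1-e_N)$. By (3), the functions $x\mapsto(1-e(x))\mu_t(Lx)$ form an $(m,2\varepsilon)$-tower on $(X,*)$ with envelope $1-e$. Split it by Lemma 3 into $m$ towers of type $(1,4\varepsilon)$.

Let $(f_t)$ be one of them. Each stabiliser $G_t$ contains $A$ and has infinite index in $G$. Hence $C^*(C_A,u(G_t))=C^*(u(G_t))$, and this algebra has $\dim^{+1}\le K$.

By (F2), lift the $\iota(f_t)$ to sequences of orthogonal positive contractions $f_{t,n}\in C_A$, lifting zero to zero. Lemma 4, applied to $C_A\subset B$, gives for each $n$ a $K$-coloured map $B\to B$ that sends $u_g$ to within $1/n$ of
$$\sum_tf_{gt,n}^{1/2}\,u_g\,f_{t,n}^{1/2}\qquad(g\in S).$$
By (1), the induced map into $B_\infty$ sends $u_g$ to within $4\varepsilon$ of $u_g\,\iota(\max_tf_t)$. Adding over the $m$ towers gives (5).

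**Conclusion.** Add (4) and (5), and take a sufficiently late term of the sequence inducing $\theta'+\theta''$. This is a $(k+mK)$-coloured map $B\to B$ that moves each $u_g$, $g\in S$, by less than $9m^2\varepsilon$.

The numbers $m$, $k$ and $K$ do not depend on $S$ or $\varepsilon$. These maps have norm at most $k+mK$, and the $u_g$ span a dense subspace of $B$. Therefore
$$\dim^{+1}B\le k+mK\le(h+2)m^2K\le12^{3h^2}K\le12^{3h^3},$$
where we used $m\le24^{h^2}$ and $h+2\le3^{h^2}$. ∎
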